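\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\inv}{inv}

\title{A short proof of inversion monotonicity\\ for two subclasses of the 1324-avoiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Claesson, Linusson, Ulfarsson and Verkama that \(\Av(1324, 231)\) and \(\Av(1324, 2314, 3214, 4213)\) are inversion monotone. The difficulty lies in the first class. We write its inversion polynomial as a sum in which each term grows coefficientwise with the length. The growth of a term follows from the uniqueness of binary expansions. The argument also yields an explicit injection.
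\end{abstract}

\tableofcontents

\section{Introduction}

For a collection \(B\) of patterns, let \(\av_n^k(B)\) count the permutations of length \(n\) that have \(k\) inversions and contain no pattern from \(B\). The collection is \emph{inversion monotone} when
\begin{equation} \label{eq:mono}
  \av_n^k(B) \leq \av_{n+1}^k(B) \quad \text{for all } n, k \geq 0.
\end{equation}

Claesson, Jel\'inek and Steingr\'imsson \cite{CJS} conjectured that \(\{1324\}\) has this property, and showed that the conjecture would bound the growth rate of the \(1324\)-avoiders by \(13.002\). For \(B = \{1324\}\), Linusson and Verkama \cite{LV} established \eqref{eq:mono} in the range \(k \leq 2n-7\), and a computer-assisted preprint of Meng \cite{Meng} extends the range to \(k \leq 2n+6\).

If no pattern of \(B\) begins with its smallest entry, then \eqref{eq:mono} follows by prepending a new minimum. Symmetrically, it holds if no pattern ends with its largest entry. The first examples beyond these were found by Claesson, Linusson, Ulfarsson and Verkama, whose main theorem we reprove here (Theorem~\ref{thm:main} and Proposition~\ref{prop:four}).

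\begin{theorem*}[\cite{CLUV}]
  Inequality \eqref{eq:mono} holds for \(B = \{1324, 231\}\) and for \(B = \{1324, 2314, 3214, 4213\}\).
\end{theorem*}

The second collection already has a proof of a few lines in \cite{CLUV}, which we include for completeness. Our contribution concerns \(\{1324, 231\}\).

\paragraph{The earlier proof}

The only previous proof we know of for this pair is the injection in \cite[Section~3]{CLUV}. It has three branches. The main branch uses a lemma on inserting and deleting a point of a \(\{213, 231\}\)-avoider with a prescribed change in the number of inversions, and compensates for the inserted point by shifting some initial entries down. To prove injectivity, one reconstructs the parameters of this operation, resolves an ambiguity between two candidates, and checks that the branches have disjoint images.

\paragraph{A termwise comparison}

We take two ideas from \cite{CLUV}: the description of the class by a decreasing run placed above a direct sum, and the observation that the length of the run can be traded for inversions in the last summand. We cut the direct sum after its first component instead of before its last, and group the permutations by the pattern to the left of the cut. Up to a power of \(x\), each group has inversion polynomial
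\begin{equation*}
  \big(1 + x^m + x^{2m} + \cdots + x^{(s-1)m}\big) \cdot (1+x)(1+x^2) \cdots (1+x^{m-1}),
\end{equation*}
and passing from \(n\) to \(n+1\) merely replaces \(m\) by \(m+1\). This product grows with \(m\) for a simple reason. The factors \(1+x\), \(1+x^2\), \(1+x^4, \ldots\) multiply to a sum of consecutive powers of \(x\), and so the comparison reduces to one between coefficients that are at most \(1\) and coefficients that are at least \(1\). The insertion and deletion lemma, the reconstruction of parameters and the comparison of images are no longer needed.

\paragraph{Outline}

Section~\ref{sec:prelim} fixes notation and proves four standard facts. Sections~\ref{sec:main} and~\ref{sec:four} treat the two collections, and Section~\ref{sec:concl} comments on the scope of the method. No proof depends on an outside result.

\section{Preliminaries} \label{sec:prelim}

An \emph{occurrence} of a pattern \(p\) in a permutation \(\pi\) is a subsequence whose entries are in the same relative order as those of \(p\). If there is none, \(\pi\) \emph{avoids} \(p\). The permutations avoiding all patterns in \(B\) form the class \(\Av(B)\), and \(\Av_n(B)\) consists of its members of length \(|\pi| = n\). The number of pairs \(i < j\) with \(\pi_i > \pi_j\) is \(\inv(\pi)\). For both of our collections \eqref{eq:mono} is an equality when \(n = 0\), so we assume \(n \geq 1\) throughout.

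\paragraph{Inversion polynomials}

The \emph{inversion polynomial} of a finite set of permutations is the sum of \(x^{\inv(\pi)}\) over its members. We write \(f \preceq g\) if \(g - f\) has nonnegative coefficients. Such inequalities may be added, and multiplied by polynomials with nonnegative coefficients. For \(s, m \geq 1\), put
\begin{equation*}
  [s]_x = 1 + x + \cdots + x^{s-1} \quad \text{and} \quad D_m(x) = \prod_{i=1}^{m-1} (1 + x^i).
\end{equation*}

\paragraph{Sums and components}

In the \emph{direct sum} \(\sigma \oplus \tau\), a copy of \(\sigma\) is followed by a copy of \(\tau\) lying entirely above it. In the \emph{skew sum} \(\sigma \ominus \tau\), the copy of \(\tau\) lies entirely below instead. A nonempty permutation is \emph{decomposable} if it is a direct sum of two nonempty permutations, and \emph{indecomposable} otherwise. A decomposable permutation has a unique expression \(\sigma \oplus \tau\) with \(\sigma\) indecomposable, and this \(\sigma\) is its \emph{first component}. We denote the decreasing permutation of length \(\ell \geq 0\) by \(\delta_\ell\).

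The following facts are well known. Part~\ref{it:sum} is a variant of \cite[Lemma~14]{CJS}, and part~\ref{it:product} appears in \cite[Section~4]{DDJSS}.

\begin{lemma} \label{lem:basic}
  Let \(\sigma\) and \(\tau\) be nonempty permutations.
  \begin{enumerate}[(a)]
    \item \label{it:indec} If \(\sigma\) avoids \(231\), then \(\sigma\) is indecomposable if and only if it begins with its largest entry.
    \item \label{it:sum} \(\sigma \oplus \tau \in \Av(1324, 231)\) if and only if \(\sigma \in \Av(132, 231)\) and \(\tau \in \Av(213, 231)\).
    \item \label{it:skew} For \(p \in \{132, 231, 1324\}\), the permutation \(\delta_\ell \ominus \sigma\) avoids \(p\) if and only if \(\sigma\) does.
    \item \label{it:product} For \(m \geq 1\), the inversion polynomial of \(\Av_m(213, 231)\) is \(D_m(x)\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{it:indec} Every entry to the left of the maximum is smaller than every entry to its right, so \(\sigma\) decomposes unless the maximum comes first. A decomposable permutation never begins with its maximum.

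  \ref{it:sum} An occurrence of the indecomposable pattern \(231\) lies within one summand. A \(132\) in \(\sigma\) or a \(213\) in \(\tau\) extends to a \(1324\) by any entry of the other summand. Conversely, the two middle entries of a \(1324\) form an inversion, so they lie in the same summand. If it is \(\sigma\), then \(\sigma\) contains \(132\). If it is \(\tau\), then \(\tau\) contains \(213\).

  \ref{it:skew} A subsequence that meets \(\delta_\ell\) begins with its largest entry, and \(p\) does not.

  \ref{it:product} Avoiding \(213\) and \(231\) means that no entry has both a smaller and a larger entry to its right. Thus \(\Av_{m+1}(213, 231)\) consists of the permutations \(1 \oplus \rho\) and \(1 \ominus \rho\) with \(\rho \in \Av_m(213, 231)\). These have \(\inv(\rho)\) and \(\inv(\rho) + m\) inversions, and the formula follows by induction.
\end{proof}

\section{\(\{1324, 231\}\) is inversion monotone} \label{sec:main}

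Let \(A_n(x)\) be the inversion polynomial of \(\Av_n(1324, 231)\). We will express it in terms of the products
\begin{equation*}
  W_{s,m}(x) = [s]_{x^m} \, D_m(x),
\end{equation*}
and we begin by showing that these grow with \(m\).

\begin{lemma} \label{lem:key}
  For all \(s, m \geq 1\), we have \(W_{s,m}(x) \preceq W_{s,m+1}(x)\).
\end{lemma}

\begin{proof}
  Put \(t = \lceil s/2 \rceil\). Since \([s]_{x^m} \preceq [2t]_{x^m} = [t]_{x^{2m}} (1 + x^m)\) and \((1+x^m) D_m(x) = D_{m+1}(x)\), it is enough to show that
  \begin{equation*}
    [t]_{x^{2m}} \, D_{m+1}(x) \preceq [s]_{x^{m+1}} \, D_{m+1}(x).
  \end{equation*}
  Let \(M\) be the power of two with \(m + 1 \leq M \leq 2m\). Uniqueness of binary expansions gives the classical identity
  \begin{equation*}
    (1+x)(1+x^2)(1+x^4) \cdots (1+x^{M/2}) = [M]_x.
  \end{equation*}
  All of these factors occur in \(D_{m+1}(x)\), and the remaining factors have nonnegative coefficients. It therefore suffices to prove
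  \begin{equation} \label{eq:blocks}
    [t]_{x^{2m}} \, [M]_x \preceq [s]_{x^{m+1}} \, [M]_x.
  \end{equation}
  Each side is a sum of blocks of \(M\) consecutive powers of \(x\); see Figure~\ref{fig:blocks}. On the left, the blocks start \(2m \geq M\) apart. They do not overlap, so every coefficient is at most \(1\). On the right, they start \(m + 1 \leq M\) apart. They leave no gaps, so every coefficient from the constant term to the leading term is at least \(1\). Finally, the degree on the left is at most the degree on the right, because \(2m(t-1) \leq m(s-1) \leq (m+1)(s-1)\).
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=3.5mm, y=5mm]
    \foreach \e in {0,10,20}
      \draw[fill=black!20] (\e,3.1) rectangle ++(8,0.7);
    \foreach \e in {0,12,24}
      \draw[fill=black!20] (\e,1.4) rectangle ++(8,0.7);
    \foreach \e in {6,18}
      \draw[fill=black!20] (\e,0.7) rectangle ++(8,0.7);
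    \draw[->] (0,0) -- (33,0);
    \foreach \e in {0,5,10,15,20,25,30}
      \draw (\e+0.5,0.12) -- (\e+0.5,-0.12) node[below] {\scriptsize \e};
    \node[left] at (0,3.45) {\small left};
    \node[left] at (0,1.4) {\small right};
  \end{tikzpicture}
  \caption{The exponents on the two sides of \eqref{eq:blocks} for \(m = s = 5\), where \(M = 8\) and \(t = 3\).}
  \label{fig:blocks}
\end{figure}

Let \(\mathcal H\) be the set of nonempty permutations in \(\Av(132, 231)\) that begin with their largest entry. For \(\gamma \in \mathcal H\), let \(s(\gamma)\) be the greatest \(s \leq |\gamma|\) such that \(\gamma\) begins with its \(s\) largest entries in decreasing order.

\begin{proposition} \label{prop:formula}
  For every \(n \geq 1\),
  \begin{equation} \label{eq:formula}
    A_n(x) = x^{\binom n2} + \sum_{\gamma \in \mathcal H,\ |\gamma| < n} x^{\inv(\gamma)} \, W_{s(\gamma),\, n - |\gamma|}(x).
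  \end{equation}
\end{proposition}

\begin{proof}
  The first term counts \(\delta_n\). Given any other \(\pi \in \Av_n(1324, 231)\), remove the first entry for as long as it is the largest one remaining. What is left is decomposable by Lemma~\ref{lem:basic}\,\ref{it:indec}. Splitting off its first component and using parts \ref{it:indec} and~\ref{it:sum}, we get
  \begin{equation*}
    \pi = \delta_\ell \ominus (\sigma \oplus \tau), \quad \text{where } \ell \geq 0,\ \ \sigma \in \mathcal H,\ \ \tau \in \Av_m(213, 231),\ \ m \geq 1.
  \end{equation*}
  Conversely, every such triple \((\ell, \sigma, \tau)\) gives a member of the class by parts \ref{it:sum} and~\ref{it:skew}. The procedure recovers the triple, since \(\sigma \oplus \tau\) does not begin with its maximum and \(\sigma\) is indecomposable.

  Call \(\gamma = \delta_\ell \ominus \sigma\) the \emph{head} of \(\pi\). It is the pattern formed by the first \(n - m\) entries, and it lies in \(\mathcal H\) by part~\ref{it:skew}. The first \(\ell\) of these entries are above \(\tau\) and the others are below, so
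  \begin{equation} \label{eq:inv}
    \inv(\pi) = \inv(\gamma) + \ell m + \inv(\tau).
  \end{equation}
  A given \(\gamma \in \mathcal H\) has the form \(\delta_\ell \ominus \sigma\) with \(\sigma \in \mathcal H\) exactly when it begins with its \(\ell + 1\) largest entries in decreasing order, that is, when \(0 \leq \ell < s(\gamma)\). In that case \(\gamma\) and \(\ell\) determine \(\sigma\). Summing over \(\ell\) and \(\tau\) and using part~\ref{it:product}, we find that the permutations with head \(\gamma\) contribute \(x^{\inv(\gamma)} [s(\gamma)]_{x^m} D_m(x)\), where \(m = n - |\gamma|\).
\end{proof}

\begin{theorem} \label{thm:main}
  For every \(n \geq 1\) we have \(A_n(x) \preceq A_{n+1}(x)\). That is, \(\{1324, 231\}\) is inversion monotone.
\end{theorem}

\begin{proof}
  Compare \eqref{eq:formula} for \(n\) and \(n+1\). By Lemma~\ref{lem:key}, each summand with \(|\gamma| < n\) grows weakly in every coefficient. The remaining term \(x^{\binom n2}\) of \(A_n(x)\) is covered by the new summand \(x^{\binom n2} [n]_x\) of \(A_{n+1}(x)\) that belongs to \(\gamma = \delta_n\).
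\end{proof}

\begin{example}
  For \(n = 4\) the heads are \(1\), \(21\), \(312\) and \(321\), with \(s(\gamma) = 1, 2, 1, 3\). Hence
  \begin{align*}
    A_4(x) &= x^6 + (1+x)(1+x^2) + x(1+x^2)(1+x) + x^2 + x^3(1+x+x^2) \\
    &= 1 + 2x + 3x^2 + 3x^3 + 2x^4 + x^5 + x^6,
  \end{align*}
  which accounts for the \(13\) permutations in \(\Av_4(231)\) other than \(1324\).
\end{example}

\begin{remark}
  Although the proof does not need one, it yields an explicit injection. Encode \(\tau \in \Av_m(213, 231)\) by the set \(S \subseteq \{1, \ldots, m-1\}\) of lengths at which a maximum is prepended in the proof of Lemma~\ref{lem:basic}\,\ref{it:product}, so that \(\inv(\tau) = \sum S\). For fixed \(n\), a permutation \(\pi \neq \delta_n\) in the class is then a triple \((\gamma, \ell, S)\). With \(m = n - |\gamma|\) and \(M\) as in Lemma~\ref{lem:key}, proceed as follows.
  \begin{itemize}
    \item Put \(a = \lfloor \ell/2 \rfloor\). Let \(T = S\) if \(\ell\) is even, and \(T = S \cup \{m\}\) if \(\ell\) is odd. Let \(u < M\) be the sum of the powers of two in \(T\), counting \(1\) as a power of two.
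    \item Take the least \(\ell' \geq 0\) for which \(u' = 2ma + u - (m+1)\ell'\) is less than \(M\). Then \(u' \geq 0\) because \(m + 1 \leq M\), and \(\ell' \leq \ell\) because \(2ma \leq (m+1)\ell\).
    \item Form \(S' \subseteq \{1, \ldots, m\}\) from \(T\) by replacing its powers of two with those in the binary expansion of \(u'\).
  \end{itemize}
  Send \(\pi\) to the permutation of length \(n+1\) encoded by \((\gamma, \ell', S')\). By \eqref{eq:inv} this preserves the number of inversions, as \((m+1)\ell' + \sum S' = 2ma + \sum T = m\ell + \sum S\). Since \(u < 2m\), dividing \((m+1)\ell' + u'\) by \(2m\) recovers \(a\) and \(u\), and hence \(T\), \(\ell\) and \(S\). Finally, send \(\delta_n\) to \(\delta_n \oplus 1\), which is the only image whose head has length \(n\).

  For example, \(87621354\) is encoded by \((54321, 3, \{1\})\). Its image is encoded by \((54321, 1, \{1,2,3\})\) and equals \(943218765\). Both have \(20\) inversions.
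\end{remark}

\section{\(\{1324, 2314, 3214, 4213\}\) is inversion monotone} \label{sec:four}

The argument here is the construction of \cite[Section~4]{CLUV}, written out for the pattern \(213\).

\begin{proposition} \label{prop:four}
  Inequality \eqref{eq:mono} holds for \(B = \{1324, 2314, 3214, 4213\}\).
\end{proposition}

\begin{proof}
  A permutation \(\pi\) of length \(n\) corresponds bijectively to the pair \((\pi_1, \rho)\), where \(\rho\) is the pattern formed by \(\pi_2 \cdots \pi_n\), and \(\inv(\pi) = \pi_1 - 1 + \inv(\rho)\). The members of \(B\) are exactly the patterns of length four whose last three entries form \(213\), so \(\pi\) avoids \(B\) if and only if \(\rho\) avoids \(213\). In that case \(1 \oplus \rho\) avoids \(213\) too, because \(213\) does not begin with its smallest entry. Thus \((\pi_1, \rho) \mapsto (\pi_1, 1 \oplus \rho)\) is an injection \(\Av_n(B) \to \Av_{n+1}(B)\) that preserves the number of inversions.
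\end{proof}

\section{Conclusions and open problems} \label{sec:concl}

The proof of Theorem~\ref{thm:main} shows that \(\Av(1324, 231)\) is inversion monotone one head at a time. Avoidance of \(231\) plays two roles. It forces an indecomposable permutation to begin with its maximum, which gives the decomposition in Proposition~\ref{prop:formula}. It also gives the product \(D_m(x)\), of which Lemma~\ref{lem:key} uses only the newly added factor and the factors indexed by powers of two. Neither feature is available in general when \(231\) is replaced by a longer pattern, so our argument does not settle the following question from \cite{CLUV}.

\begin{problem}
  Is there a pattern \(p\) of length four for which \(\{1324, p\}\) is inversion monotone?
\end{problem}

\end{document}
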